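# A short proof of the uniform central limit theorem for degree distributions of sparse graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunde and Lahiri proved three central limit theorems for the empirical degree distribution of a sparse graphon model: a finite-dimensional one, a uniform one on compact intervals, and a uniform one on half-lines. We prove all three by one short argument, under weaker hypotheses. The main step bounds the error of a linear approximation at a single point in $L^p$, where $p$ is the number of moments of the kernel. Monotonicity and a union bound then make the approximation uniform.

## 1. Introduction

Let $w:[0,1]^2\to[0,\infty)$ be symmetric and integrable, let $\rho=\rho_n\to0$, and put $\bar w=\min(w,1/\rho)$. Let $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$ be independent uniform points of $[0,1]$. Given $\boldsymbol\xi$, the edge indicators $A_{ij}=A_{ji}$, $i<j$, are independent Bernoulli variables with means $\rho\bar w(\xi_i,\xi_j)$. With $D_i=\sum_{j\ne i}A_{ij}$ and $N=(n-1)\rho$, define
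$$
\hat F_n(t)=\frac1n\sum_{i=1}^n\mathbf 1\{D_i\le Nt\},\qquad G_n(t)=\sqrt n\,\bigl(\hat F_n(t)-E\hat F_n(t)\bigr).
$$
We also write
$$
d(x)=\int_0^1w(x,y)\,dy,\qquad \bar d(x)=\int_0^1\bar w(x,y)\,dy,\qquad \nu_n(g)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(g(\xi_i)-Eg(\xi_i)\bigr).
$$

### Previous results

Bickel, Chen and Levina [1] proved consistency of the empirical degree distribution. Delmas, Dhersin and Sciauveau [3] proved a finite-dimensional central limit theorem for smooth dense graphons and identified the Gaussian limit.

Lunde and Lahiri [7] treated sparse models with $w\in L^p$, $p>2$. They proved finite-dimensional convergence of $G_n$ when $n\rho/\log n\to\infty$ and $n\rho^p\to0$. For $\rho=n^{-\alpha}$, under further regularity conditions and further restrictions on $\alpha$, they proved weak convergence in $\ell^\infty[t_0,t_1]$ and in $\ell^\infty[t_0,\infty)$.

Their proof, the only one we know of, estimates the Hoeffding decomposition at every order. For tightness it bounds fourth moments of increments, using tilted local limit estimates, cumulant expansions and iterated Efron–Stein inequalities. The tightness argument is then repeated with weights for the half-line.

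### The theorem

Let $I=[t_0,t_1]$ with $0<t_0\le t_1$, or $I=[t_0,\infty)$ with $t_0>0$. Let $J\subset(0,\infty)$ be an open interval containing $I$. Fix $p>2$ and $K<\infty$, and put $m(x)=\|w(x,\cdot)\|_p$.

**(A1)** $w\in L^p$, $\ n\rho/\log n\to\infty$, and $n\rho^p\to0$.

**(A2)** On $J$ the law of $d(\xi_1)$ has a density $f(t)\le Kt^{-3}$. Also $m(x)\le Kd(x)$ whenever $d(x)\in J$.

**(A3)** There is a continuous map $t\mapsto h_t$ from $J$ to $L^2[0,1]$ such that, for every bounded Borel function $\psi$ with compact support in $J$,
$$
\int_0^1\psi(d(x))\,w(x,\cdot)\,dx=\int_J\psi(t)\,h_t\,dt. \tag{1}
$$

Thus $h_t=f(t)\,E[w(\xi_1,\cdot)\mid d(\xi_1)=t]$. If $d$ is strictly increasing, this is $f(t)\,w(d^{-1}(t),\cdot)$. For uniformity we add:

**(B1)** $n\rho\ge n^{a}$ and $n\rho^p\le n^{-a}$ for some $a>0$ and all large $n$.

**(B2)** For some $\theta\in(0,\frac12]$ and all $s,t\in J$,
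$$
\|h_t\|_4\le Kt^{-3/2},\qquad \|h_s-h_t\|_2\le K\,|1/s-1/t|^\theta .
$$

When $J$ is bounded away from $0$ and $\infty$, the powers of $t$ play no role.

**Theorem.** *Assume (A1)–(A3). Put $g_t=\mathbf 1\{d\le t\}-h_t$, and let $\mathbb G$ be the centred Gaussian process with covariance $\operatorname{Cov}(g_s(\xi_1),g_t(\xi_1))$.*

1. *For each $t\in I$, $\ G_n(t)-\nu_n(g_t)\to0$ in probability. Hence the finite-dimensional distributions of $G_n$ converge to those of $\mathbb G$.*
2. *If (B1) and (B2) also hold, then $G_n\rightsquigarrow\mathbb G$ in $\ell^\infty(I)$, and $\mathbb G$ has a version with continuous paths.*

Section 7 checks that this contains all three theorems of [7].

### What is new

The new point is the choice of norm. We show that the nonlinear part of the dependence of $G_n(t)$ on $\boldsymbol\xi$ is, apart from a uniformly negligible term, $O(\sqrt{\rho\log n})$ in $L^p$. Since $\hat F_n$ is monotone, only about $\sqrt n$ values of $t$ matter. Up to logarithms, a union bound over them costs
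$$
\sqrt n\,\rho^{p/2}=(n\rho^p)^{1/2},
$$
which is the quantity that (A1) already requires to vanish. So we never estimate increments of $G_n$ directly, and chaining is needed only for sums of independent variables. Compact intervals and half-lines are handled together.

The result is also stronger. For $\rho=n^{-\alpha}$, both uniform theorems hold throughout the range $1/p<\alpha<1$ of the finite-dimensional theorem. The extra restrictions in conditions S2 and S3(i)–(v) of [7] are unnecessary. Any positive Hölder exponent suffices, in place of one above $1/4$, and no lower bound on $w$ or $f$ is needed.

Several ingredients also appear in [7]: separating edge noise from latent noise, discarding exceptional vertices, the one-edge identity (8), Fourier inversion, and integrating a binomial mass over its parameter. The form of $g_t$ is from [3]. We use no result of either paper.

## 2. Three standard inequalities

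**Lemma 1.**

(a) *Let $X\in L^p$, $p\ge2$, be a real or complex function of $\xi_1,\dots,\xi_n$. For each $j$, let $X^{(j)}$ be a function of $(\xi_i)_{i\ne j}$. Then*
$$\|X-EX\|_p\le C_p\sqrt n\,\max_j\|X-X^{(j)}\|_p .$$

(b) *In a random graph with independent edges, let $V$ be a fixed nonempty set of vertices, and let $Y_i\in\{0,1\}$ depend only on the edges at $i$. Then, for $z>0$,*
$$P\Bigl(\Bigl|\sum_{i\in V}(Y_i-EY_i)\Bigr|>z\Bigr)\le2e^{-z^2/\#V}.$$

(c) *Let $\mathcal F$ be a set of at most $M$ functions, $M\ge2$, each with $\|g\|_2\le\sigma$ and $\|g\|_4\le\kappa$. Then*
$$E\max_{g\in\mathcal F}|\nu_n(g)|\le C\sigma\sqrt{\log M}+C\kappa\,(M/n)^{1/4}\log M .$$

*Proof.* (a) Let $E_j=E[\,\cdot\mid\xi_1,\dots,\xi_j]$. The martingale differences satisfy
$$\Delta_j:=(E_j-E_{j-1})X=(E_j-E_{j-1})(X-X^{(j)}),$$
so $\|\Delta_j\|_p\le2\|X-X^{(j)}\|_p$. Now use Burkholder's inequality [2], $\|\sum\Delta_j\|_p^2\le C_p\|\sum|\Delta_j|^2\|_{p/2}$, and the triangle inequality in $L^{p/2}$.

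(b) This is the read-2 bound of [5]. It follows from Finner's inequality [4]: if $Z_i\ge0$ depends only on the edges at $i$, then $E\prod Z_i\le\prod\|Z_i\|_2$. To prove that inequality, integrate out one edge $ij$ by Cauchy–Schwarz. This replaces $Z_i$ and $Z_j$ by their $L^2$ norms in that variable and leaves the right side unchanged; now induct. By Hoeffding's lemma, $Ee^{2s(Y_i-EY_i)}\le e^{s^2/2}$. So the sum has moment generating function at most $e^{s^2\#V/4}$, which gives the claim.

(c) For functions bounded by $B$, Bernstein's inequality gives the bound $C\sigma\sqrt{\log M}+CBn^{-1/2}\log M$ [8, Lemma 19.33]. Apply it to the functions $g\mathbf 1\{|g|\le B\}$. The discarded parts contribute at most $2\sqrt n\,M\kappa^4/B^3$. Take $B=\kappa(nM)^{1/4}$. ∎

## 3. A window around $t$

From now on (A1)–(A3) hold and $n$ is large. Neither the constants $C,c>0$ nor the meaning of "large" depends on $t\in I$. Negative powers of $t$ are bounded on $I$. We shall use
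$$
0\le d-\bar d\le\rho^{p-1}m^p,\qquad \|(w-\bar w)(x,\cdot)\|_2^2\le\rho^{p-2}m(x)^p,\qquad \|h_t\|_2\le K^2t^{-2}. \tag{2}
$$
The first two hold because $w-\bar w\le w\mathbf 1\{\rho w>1\}$. The third follows from (A2) and (1), with $\psi$ the indicator of an interval shrinking to $t$.

Fix $t\in I$ and put $k=\lfloor Nt\rfloor$. For $0\le\lambda\le1/\rho$ let
$$
Q(\lambda)=P\bigl(\mathrm{Bin}(n-1,\rho\lambda)\le k\bigr),\qquad b(\lambda)=P\bigl(\mathrm{Bin}(n-2,\rho\lambda)=k\bigr).
$$
Then $Q'=-Nb$, and $P(D_i\le k\mid\xi_i)=Q(\bar d_i)$, where $\bar d_i=\bar d(\xi_i)$. Set
$$
\delta=\Bigl(\frac{8\log n}{Nt_0}\Bigr)^{1/2},\qquad\text{so that}\quad \rho^{p/2}\le n^{-1/2}\le\delta\to0 .
$$
Since $e^{-\delta^2Nt/4}\le n^{-2}$, the Chernoff bounds give
$$
1-Q(\lambda)\le n^{-2}\ \text{ if }\lambda\le(1-\delta)t,\qquad Q(\lambda)\le n^{-2}\ \text{ if }\lambda\ge(1+\delta)t. \tag{3}
$$

If $t\le2\rho^{-1/2}$, let
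$$
U=[t-r,t+r],\qquad r=\delta t+\rho^{p-1}(2Kt)^p .
$$
Otherwise let $U=\emptyset$. Put $W=\{x:d(x)\in U\}$ and $V=\{i:\xi_i\in W\}$. For sets, $|\cdot|$ denotes Lebesgue measure.

**Lemma 2.**

(a) *We have $U\subset J\cap[t/2,2t]$, $\ |U|\le C\delta t^2$ and $|W|\le C\min(\delta/t,\,t^{-p})$. On $W$ we have $m\le2Kt$ and $t/2\le\bar d\le d\le2t$.*

(b) *For a suitable constant $C_0$, the number $v=C_0n\delta/t$ satisfies $n|W|\le v/2$ and $P(\#V>v)\le e^{-c\sqrt n}$.*

(c) *If $x\notin W$ and $m(x)\le\rho^{-1/2}$, then $|Q(\bar d(x))-\mathbf 1\{d(x)\le t\}|\le n^{-2}$.*

*Proof.* If $t>2\rho^{-1/2}$, then (a) and (b) are trivial, and (c) follows from (3) because $\bar d\le d\le m<t/2$ at $x$. So let $t\le2\rho^{-1/2}$. Choose $\eta\in(0,\frac14)$ such that $[(1-\eta)s,(1+\eta)s]\subset J$ for all $s\in I$.

(a) We have $r\le\delta t+C\rho^{p/2}t^2$. Hence $r\le C\delta t^2$ and $r/t\le\delta+C\sqrt\rho\le\eta$, which gives the claims about $U$. The bound on $f$ gives $|W|\le C\delta/t$. Markov's inequality gives $|W|\le Ct^{-p}$, since $d\in L^p$. On $W$, (A2) gives $m\le2Kt$, and then (2) gives $d-\bar d\le r\le t/4$.

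(b) The first claim follows from (a). By the Chernoff bound $P(\#V>v)\le e^{-v/6}$, and $v\ge cn\delta\sqrt\rho\ge c\sqrt n$.

(c) If $d(x)<t-r$, apply (3). If $d(x)>t+r$, it suffices by (3) to show that $\bar d(x)\ge(1+\delta)t$. Suppose not. By (2),
$$t<d(x)\le(1+\delta)t+\rho^{p/2-1}\le(1+\eta)t .$$
So $d(x)\in J$ and $m(x)\le2Kt$. A second use of (2) gives $d(x)<t+r$, a contradiction. ∎

## 4. One Fourier estimate

Define
$$
q_i=P(D_i\le k\mid\boldsymbol\xi),\qquad b_i=P(D_i-A_{i1}=k\mid\boldsymbol\xi)\quad(i\ne1).
$$
Given $\xi_i$, their means are $Q(\bar d_i)$ and $b(\bar d_i)$.

**Lemma 3.** *Let $t\le2\rho^{-1/2}$. Conditionally on $\xi_i=x\in W$,*
$$
\|q_i-Q(\bar d_i)\|_p\le C\sqrt{\rho t},\qquad \|b_i-b(\bar d_i)\|_p\le C/\sqrt n. \tag{4}
$$
*Moreover, for $\lambda\in[t/2,2t]$,*
$$
b(\lambda)\le C(Nt)^{-1/2},\qquad |b'(\lambda)|\le C/t. \tag{5}
$$

*Proof.* For $|u|\le\pi$, the Bernoulli characteristic function $z(a)=1+a(e^{\mathrm iu}-1)$ satisfies
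$$
|z(a)|^2=1-2a(1-a)(1-\cos u)\le1-c\,a(1-a)u^2. \tag{6}
$$
Put $a_j=\rho\bar w(x,\xi_j)$ and $Z_j=z(a_j)$ for $j\ne i$. Since $\rho t\le2\sqrt\rho\to0$, Lemma 2(a) gives
$$Ea_j(1-a_j)\ge\rho t/2-(2K\rho t)^2\ge\rho t/4 .$$
As $|Z_j|\le1$, it follows that $\|Z_j\|_p^p\le E|Z_j|^2\le e^{-c\rho tu^2}$. Also $\|Z_j-1\|_p\le2K\rho t|u|$.

Given $\boldsymbol\xi$, the characteristic function $\Phi(u)$ of $D_i$, or of $D_i-A_{i1}$, is a product of at least $n-2$ of the independent variables $Z_j$. Apply Lemma 1(a), comparing $\Phi$ with the product that omits $Z_j$. This gives
$$
\|\Phi(u)-E\Phi(u)\|_p\le C\sqrt n\,\rho t\,|u|\,e^{-cNtu^2}.
$$

The mass at $k$ is obtained by integrating $\Phi(u)/2\pi$ over $[-\pi,\pi]$ against $e^{-\mathrm iku}$. The distribution function at $k$ is obtained by integrating it against $\sum_{j=0}^ke^{-\mathrm iju}$, whose modulus is at most $\pi/|u|$. By Minkowski's inequality, the two norms in (4) are therefore at most $C\sqrt n\,\rho t\,(Nt)^{-1/2}$ and $C\sqrt n\,\rho t\,(Nt)^{-1}$ respectively. This proves (4).

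Finally, $b(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi z(\rho\lambda)^{n-2}e^{-\mathrm iku}\,du$. By (6), the integrand is bounded in modulus by $e^{-cNtu^2}$, and its $\lambda$-derivative by $N|u|e^{-cNtu^2}$. This proves (5). ∎

## 5. Linearization

Define
$$
\phi(y)=N\int_W\bar w(x,y)\,b(\bar d(x))\,dx,\qquad g_{n,t}=\mathbf 1_{W^c}\mathbf 1\{d\le t\}+\mathbf 1_W\,Q(\bar d)-\phi .
$$

**Proposition 4.** *Let $T=T_n\subset I$ be deterministic with $\#T\le n$, and fix $\varepsilon>0$. Then*
$$
P\Bigl(\max_{t\in T}|G_n(t)-\nu_n(g_{n,t})|>3\varepsilon\Bigr)\le o(1)+C\,\#T\,\Bigl(e^{-c\varepsilon^2/\delta}+\varepsilon^{-p}(\rho\log n)^{p/2}\Bigr).
$$

*Proof.* We have the identity $n\hat F_n(t)=\sum_ig_{n,t}(\xi_i)+S_t+B_t+X_t$, where
$$
\begin{aligned}
S_t&=\sum_{i\notin V}\bigl(\mathbf 1\{D_i\le k\}-\mathbf 1\{d(\xi_i)\le t\}\bigr),\\
B_t&=\sum_{i\in V}\bigl(\mathbf 1\{D_i\le k\}-q_i\bigr),\\
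X_t&=\sum_{i\in V}\bigl(q_i-Q(\bar d_i)\bigr)+\sum_{i=1}^n\phi(\xi_i).
\end{aligned}
$$
Since $EB_t=0$,
$$
\sqrt n\,\bigl(G_n(t)-\nu_n(g_{n,t})\bigr)=(S_t-ES_t)+B_t+(X_t-EX_t).
$$
We bound the three terms in turn.

*Outside the window.* The number of $i$ with $m(\xi_i)>\rho^{-1/2}$ does not depend on $t$, and its mean is at most $n\rho^{p/2}\|w\|_p^p=o(\sqrt n)$. By Lemma 2(c), any other vertex contributes to a given $S_t$ with probability at most $n^{-2}$. Thus $E\max_T|S_t|\le o(\sqrt n)+1$, and so $\max_T|S_t-ES_t|=o_P(\sqrt n)$.

*Edge noise.* Apply Lemma 1(b) conditionally on $\boldsymbol\xi$. With Lemma 2(b), this gives
$$
P\bigl(|B_t|>\varepsilon\sqrt n\bigr)\le e^{-c\sqrt n}+2e^{-\varepsilon^2n/v}\le e^{-c\sqrt n}+2e^{-c\varepsilon^2/\delta}.
$$

*Latent noise.* By Markov's inequality and a union bound, it remains to prove
$$
\|X_t-EX_t\|_p\le C\sqrt{n\rho\log n}. \tag{7}
$$
We may assume $t\le2\rho^{-1/2}$, since otherwise $X_t=0$. The variable $X_t$ is symmetric in $\xi_1,\dots,\xi_n$. By Lemma 1(a), it suffices to approximate it within $C\sqrt{\rho\log n}$ in $L^p$ by a variable not involving $\xi_1$.

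For $i\ne1$, conditioning on the edge $A_{i1}$ gives
$$
q_i=P(D_i-A_{i1}\le k\mid\boldsymbol\xi)-\rho\,\bar w(\xi_i,\xi_1)\,b_i. \tag{8}
$$
Neither the first term on the right nor $b_i$ involves $\xi_1$. So, up to a variable not involving $\xi_1$, $X_t$ equals $R_1-R_2-R_3$, where
$$
\begin{aligned}
R_1&=\mathbf 1_W(\xi_1)\bigl(q_1-Q(\bar d_1)\bigr),\\
R_2&=\rho\sum_{i\ne1}\mathbf 1_W(\xi_i)\,\bar w(\xi_i,\xi_1)\,b(\bar d_i)-\phi(\xi_1),\\
R_3&=\rho\sum_{i\in V\setminus\{1\}}Y_i,\qquad Y_i=\bar w(\xi_i,\xi_1)\bigl(b_i-b(\bar d_i)\bigr).
\end{aligned}
$$

By (4) and the bound $|W|\le Ct^{-p}$,
$$\|R_1\|_p\le C\sqrt{\rho t}\,|W|^{1/p}\le C\sqrt\rho .$$

By the definition of $\phi$, given $\xi_1$ the variable $R_2$ is a centred sum of independent terms. Apply Lemma 1(a) conditionally on $\xi_1$, and then (5) and Lemma 2(a):
$$
\|R_2\|_p\le C\sqrt n\,\rho\,\bigl\|\mathbf 1_W(\xi_2)\bar w(\xi_2,\xi_1)b(\bar d_2)\bigr\|_p\le C\sqrt n\,\rho\,t\,(Nt)^{-1/2}|W|^{1/p}\le C\sqrt\rho .
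$$

Given $\xi_i=x\in W$, the two factors of $Y_i$ are independent. By (4), the conditional $L^p$ norm of $Y_i$ is therefore at most $Ct/\sqrt n$. On the event $\#V\le v$, Hölder's inequality gives
$$|R_3|^p\le\rho^pv^{p-1}\sum_{i\ne1}\mathbf 1_W(\xi_i)|Y_i|^p .$$
Off that event we use $|R_3|\le n$. By Lemma 2(b),
$$
E|R_3|^p\le\bigl(C\rho\,vt/\sqrt n\bigr)^p+n^pe^{-c\sqrt n}\le C(\rho\log n)^{p/2},
$$
because $\rho vt/\sqrt n=C_0\rho\sqrt n\,\delta\le C\sqrt{\rho\log n}$. This proves (7). ∎

Next we compare $g_{n,t}$ with $g_t$. A supremum over an empty $U$ is read as $0$.

**Lemma 5.** *For $t\in I$,*
$$
\|g_{n,t}-g_t\|_2\le\sup_{\lambda\in U}\|h_\lambda-h_t\|_2+C\bigl(\sqrt\delta+n\rho^p+\rho^{(p-2)/4}+\rho\bigr).
$$
*Under (B1) and (B2), $\ \|g_{n,t}-g_t\|_2\le Cn^{-c}$ and $\|g_{n,t}\|_4\le C\sqrt{\log n}$.*

*Proof.* We have $|g_{n,t}-g_t|\le\mathbf 1_W+|\phi-h_t|$ and $|W|\le C\delta$. If $U=\emptyset$, then $\phi=0$ and $\|h_t\|_2\le C\rho$ by (2), so all claims hold. Otherwise (1) gives
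$$
\begin{aligned}
\phi-h_t={}&\int_W\bar w(x,\cdot)\,N\bigl[b(\bar d(x))-b(d(x))\bigr]dx-\int_W(w-\bar w)(x,\cdot)\,Nb(d(x))\,dx\\
&+\Bigl(\int_Uh_\lambda\,Nb(\lambda)\,d\lambda-h_t\Bigr).
\end{aligned}
$$
Since $Nb=-Q'$, (3) shows that $1-2n^{-2}\le\int_UNb\le1$. We bound the three terms in $L^2$.

- By (5) and (2), the first is at most $2Kt\cdot(CN/t)\int_0^1(d-\bar d)\le Cn\rho^p$.
- On $W$ we have $\rho m\le C\sqrt\rho$, so (2) gives $\|(w-\bar w)(x,\cdot)\|_2\le Ct\rho^{(p-2)/4}$. Also $\int_WNb(d(x))\,dx=\int_UNbf\le Ct^{-3}$. So the second is at most $C\rho^{(p-2)/4}$.
- The third is at most $\sup_U\|h_\lambda-h_t\|_2+Cn^{-2}$, and $n^{-2}\le\rho$.

This proves the first claim.

Now assume (B1) and (B2). For $\lambda\in U$ we have $|1/\lambda-1/t|\le C\delta$ by Lemma 2(a), so the supremum is at most $C\delta^\theta$. By (B1), every term in the bound is then $O(n^{-c})$. Finally, by (5) and (1),
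$$0\le\phi\le C\sqrt{N/t}\int_Uh_\lambda\,d\lambda .$$
Hence $\|\phi\|_4\le C\sqrt{N/t}\cdot\delta t^2\cdot t^{-3/2}\le C\sqrt{\log n}$, and $|g_{n,t}|\le1+\phi$. ∎

## 6. Proof of the theorem

**Part 1.** Fix $t$. By (A1), $\delta\to0$ and $\rho\log n\to0$. So Proposition 4 with $T=\{t\}$ gives $G_n(t)-\nu_n(g_{n,t})\to0$ in probability. The interval $U$ shrinks to $t$, so Lemma 5 and the continuity of $h$ give
$$E\,\nu_n(g_{n,t}-g_t)^2\le\|g_{n,t}-g_t\|_2^2\to0 .$$
The multivariate central limit theorem for the variables $\nu_n(g_t)$ completes Part 1.

**Part 2.** Call the nonempty level sets of $t\mapsto\lceil2^lt_0/t\rceil$ on $I$ the *cells of level $l$*. There are at most $2^l$ of them, and the partitions are nested. Fix a point in each cell, and let $\pi_lt$ be the point of the level-$l$ cell containing $t$.

By (A2), $P(s<d(\xi_1)\le t)\le C(1/s-1/t)$ for $s<t$ in $I$. Together with (B2), this gives
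$$
\|g_t\|_4\le C,\qquad \|g_s-g_t\|_2\le C|1/s-1/t|^\theta. \tag{9}
$$
In particular, $\|g_s-g_t\|_2\le C2^{-l\theta}$ when $s$ and $t$ share a cell of level $l$.

*Step 1: reduction to a grid.* Choose $L$ with $2^L\asymp\sqrt n\log n$. As in the proof of the Glivenko–Cantelli theorem, subdivide the cells of level $L$ according to the value of $\lfloor2^LE\hat F_n(t)\rfloor$. By monotonicity, this gives at most $2^{L+1}$ intervals.

In each interval choose points $t^-$ and $t^+$ at which the integer $\min(\lfloor Nt\rfloor,n)$ is smallest and largest. Let $T$ be the set of all these points, so $\#T=O(\sqrt n\log n)$. On each interval $\hat F_n(t^-)\le\hat F_n(t)\le\hat F_n(t^+)$, and $E\hat F_n$ varies by at most $2^{-L}$. Therefore
$$
G_n(t^-)-\sqrt n\,2^{-L}\le G_n(t)\le G_n(t^+)+\sqrt n\,2^{-L}.
$$
Since $\pi_Lt^\pm=\pi_Lt$, we obtain
$$
\sup_{t\in I}|G_n(t)-\nu_n(g_{\pi_Lt})|\le\max_{t\in T}|G_n(t)-\nu_n(g_{n,t})|+\max_{t\in T}|\nu_n(g_{n,t}-g_{\pi_Lt})|+o(1).
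$$

The first maximum tends to $0$ in probability by Proposition 4. Indeed, (B1) gives $\delta\le n^{-c}$ and
$$
\#T\,(\rho\log n)^{p/2}\le C(n\rho^p)^{1/2}(\log n)^{1+p/2}\to0 .
$$
The second tends to $0$ in mean by Lemma 1(c): by Lemma 5 and (9), we may take $\sigma=Cn^{-c}$, $\kappa=C\sqrt{\log n}$ and $M=2^{L+2}$.

*Step 2: chaining the linear part.* As $t$ varies there are at most $2^j$ functions $g_{\pi_jt}-g_{\pi_{j-1}t}$. For fixed $l$, Lemma 1(c) and (9) give
$$
E\sup_{t\in I}|\nu_n(g_{\pi_Lt}-g_{\pi_lt})|\le C\sum_{j=l+1}^L\Bigl(2^{-j\theta}\sqrt j+(2^j/n)^{1/4}j\Bigr)\le C\sum_{j>l}2^{-j\theta}\sqrt j+o(1).
$$
Combined with Step 1, this shows that for every $\varepsilon>0$,
$$
\lim_{l\to\infty}\limsup_{n\to\infty}P\Bigl(\sup_{t\in I}|G_n(t)-\nu_n(g_{\pi_lt})|>\varepsilon\Bigr)=0 .
$$

*Step 3: conclusion.* The process $\nu_n(g_{\pi_lt})$ is constant on cells of level $l$. So for every $\varepsilon>0$ there is a finite partition of $I$ such that, for large $n$, with probability at least $1-\varepsilon$, $G_n$ oscillates by at most $\varepsilon$ on every cell. This property and finite-dimensional convergence imply weak convergence in $\ell^\infty(I)$ to a tight limit [8, Theorem 18.14].

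A tight centred Gaussian limit has a version whose paths are uniformly continuous for its standard deviation semimetric [8, Lemma 18.15]. By (9), these paths are continuous in $t$. ∎

## 7. The theorems of Lunde and Lahiri

We use the condition labels of [7], where $p=2+\beta$ and $G_n$ is written $\mathring{\mathbb G}_n$. That paper takes $d$ to be strictly increasing, so that $x_t=d^{-1}(t)$ is defined. (A monotone degree function cannot always be arranged [6], and our theorem does not need one.) A change of variables then gives (1) with $h_t=f(t)w(x_t,\cdot)$.

**The covariance.** Let $F$ be the distribution function of $d(\xi_1)$. Since $\int h_t=tf(t)$, the covariance of $g_s(\xi_1)$ and $g_t(\xi_1)$ equals
$$
\begin{aligned}
&F(s\wedge t)-F(s)F(t)+f(s)f(t)\operatorname{Cov}\bigl(w(x_s,\xi_1),w(x_t,\xi_1)\bigr)\\
&\quad+f(t)\Bigl(tF(s)-\int_{d(y)\le s}w(x_t,y)\,dy\Bigr)+f(s)\Bigl(sF(t)-\int_{d(y)\le t}w(x_s,y)\,dy\Bigr).
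\end{aligned}
$$
This is the covariance $\Sigma_1+\Sigma_2+\Sigma_3$ of [7].

**The finite-dimensional theorem.** Conditions M1 and S1 are (A1). As in the proofs in [7], the evaluation points are interior points of the support, where the hypotheses determine $f$. For such a point $t$, take $I=\{t\}$ and let $J$ be a small interval around it.

By D1, $f$ is continuous near $t$. By L1, $m$ is bounded on $d^{-1}(J)$. These give (A2). By G1, $x\mapsto w(x,\cdot)$ is $L^2$-continuous. Since $x_s=F(s)$ is continuous in $s$, (A3) follows. Applying Part 1 at each evaluation point gives joint convergence.

**The uniform theorem on compact intervals.** Take $J=(t_0^-,t_1^+)$, the interior of the compact neighbourhood of $I$ used in [7]. On $J$, condition D2 makes $f$ bounded and Hölder continuous. Conditions G2 and L2 make $t\mapsto w(x_t,\cdot)$ Hölder continuous in $L^2$ and bounded in $L^4$. With L1, these give (A2), (A3) and (B2).

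From S2 we use only that $\rho=n^{-\alpha}$ and that the Hölder exponents are positive. Then S1 forces $1/p<\alpha<1$, which gives (B1). Part 2 applies.

**The uniform theorem over the tail.** Take $J=(t_0^-,\infty)$. Again $\rho=n^{-\alpha}$, so S1 gives (B1). Conditions D3(iii) and L3 give, with $\gamma=\gamma_->3$,
$$
f(t)\le Ct^{-\gamma},\qquad \|w(x_t,\cdot)\|_p\le Ct,\qquad \|w(x_t,\cdot)\|_4\le Ct^{\gamma/2}.
$$
These imply (A2), $\|h_t\|_2\le Ct^{-2}$ and $\|h_t\|_4\le Ct^{-3/2}$.

Let $\theta=\min(\theta_f,\theta_w,\frac12)$, where $\theta_f$ and $\theta_w$ are the Hölder exponents in D3(ii) and G3. For $s\le t\le3s/2$, those conditions bound both $|f(s)-f(t)|/f(s)$ and $\|w(x_s,\cdot)-w(x_t,\cdot)\|_2/s$ by $C((t-s)/s)^\theta$. Hence
$$
\|h_s-h_t\|_2\le Cs^{-2}\Bigl(\frac{t-s}{s}\Bigr)^\theta\le C\,(1/s-1/t)^\theta .
$$
For $t>3s/2$ the final bound also holds, because $\|h_s-h_t\|_2\le Cs^{-2}$ and $1/s-1/t\ge1/(3s)$. So (A3) and (B2) hold, and Part 2 applies on $[t_0,\infty)$.

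This proves all three theorems. The corollaries in [7] on centring at $F$ and on estimated sparsity are deduced there from these theorems by separate bias and delta-method arguments, which we do not repeat.
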